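\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title[A simpler proof of the zero-one law]{A simpler proof of the zero-one law of orbital limit points for weighted shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A weighted backward shift is hypercyclic once one of its orbits has a non-zero limit point. Chan and Seceleanu discovered this for the $\ell^p$-spaces, and Bonilla, Cardeccia, Grosse-Erdmann and Muro extended it to every Fr\'echet sequence space in which the unit sequences form a basis. We give a simpler proof of the general theorem. We restart the orbit at a suitable moment and read off topological transitivity from a single identity. No characterization of hypercyclic shifts and no hypercyclicity criterion is needed.
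\end{abstract}

\maketitle

\section{Introduction}

How much does one have to know about a single orbit in order to conclude that an operator is hypercyclic, that is, has a dense orbit? By a theorem of Bourdon and Feldman \cite{BoFe03} it is enough that the closure of the orbit have an interior point. A non-zero limit point is in general far too little, as the identity operator shows. For weighted shifts, however, Chan and Seceleanu \cite{ChSe12} found that it suffices.

\begin{theorem*}[Chan-Seceleanu zero-one law]
For a weighted backward shift on $\ell^p(\N_0)$ or $\ell^p(\Z)$, $1\leq p<\infty$, the existence of an orbit with a non-zero limit point implies hypercyclicity.
\end{theorem*}

The unilateral case was taken to Fr\'echet sequence spaces by He, Huang and Yin \cite{HHY18}. The bilateral case is the harder one. Bonilla, Cardeccia, Grosse-Erdmann and Muro \cite[Theorem 3.2]{BCGM} proved it for all Fr\'echet sequence spaces in which the unit sequences form a basis, and under a formally weaker hypothesis. Abakumov and Abbar \cite{AbAb23} obtained a version for $\Gamma$-supercyclicity on weighted $\ell^p(\Z)$-spaces, building the required vector by induction. The law can fail for shifts on trees \cite{AbAb24} and for compact perturbations of shifts \cite{DaMu26}.

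The simplest earlier proof known to us is the one in \cite{BCGM}. It has three layers. At the bottom lies the characterization of hypercyclic bilateral shifts \cite{Sal95}, \cite{Gro00}, \cite[Theorem 4.12]{GrPe11}, which is usually derived from the Hypercyclicity Criterion. This is then recast in a handier form \cite[Theorem 3.1]{BCGM}. Finally, the recast condition is verified by comparing two visits of the orbit to a neighbourhood of the limit point. The time of the first visit is not under control, and a further limit argument with a power of the shift compensates for it.

We prove the same theorem in one step, using two observations. First, the hypothesis does not depend on where the orbit starts. So we may \emph{restart} the orbit in such a way that one visit falls on a prescribed time, after which there is nothing to compensate for. Secondly, the two small unit vectors that this yields give topological transitivity at once, through the identity \eqref{eq-id} below. The characterization, its reformulation and the criterion thus all drop out. The only results that we quote are Birkhoff's transitivity theorem and the Banach-Steinhaus theorem, on which the earlier proof relies as well.

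Several ingredients are borrowed. That a large coordinate far from the origin forces the corresponding unit vector to be small goes back to \cite{ChSe12}. Following such a coordinate from one visit to a later one, with the help of the Banach-Steinhaus theorem, is the idea of \cite{BCGM}; see also \cite{BCS05} and \cite{AbAb23}. Finite sequences are written as polynomials in the shift applied to a unit vector in \cite[proof of Theorem 3.11]{BCGM}, for another purpose. The vector in \eqref{eq-id} is of the kind familiar from the proof of the Hypercyclicity Criterion, see \cite[Chapter 3]{GrPe11}.

Section \ref{s-uni} treats unilateral shifts, where the mechanism appears in its plainest form. Section \ref{s-bil}, which does not depend on it, contains the proof of the main result (Theorem \ref{t-bil}).

\subsection*{Notations and definitions}

By a Fr\'echet sequence space over $\N_0$ or $\Z$ we mean a Fr\'echet space $X$ of real or complex sequences $z=(z_j)_j$ on which all the maps $z\mapsto z_j$ are continuous. Given non-zero scalars $w_j$, the weighted backward shift is $B_wz=(w_{j+1}z_{j+1})_j$. It is always assumed to map $X$ continuously into itself. We write $B$ when all the weights are $1$.

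The unit sequences $e_j$ are assumed to form a basis of $X$. Only two consequences of this will matter: the finite sequences are dense, and
\begin{equation}\label{eq-null}
z_je_j\to 0\quad\text{as } |j|\to\infty,\quad\text{for every } z\in X.
\end{equation}
The Banach-Steinhaus theorem \cite[Theorem 2.6]{Rud91} says that a pointwise bounded family of operators on a Fr\'echet space is equicontinuous. By \eqref{eq-null} it applies to the projections $z\mapsto z_je_j$.

\subsection*{Linear dynamical properties}

Let $T$ be an operator on $X$. The orbit of $x$ \emph{visits} a set $V$ at time $n\geq 0$ if $T^nx\in V$. A vector is a \emph{limit point} of the orbit if each of its neighbourhoods is visited infinitely often. Since $X$ has no isolated points, every vector is a limit point of a dense orbit.

By Birkhoff's transitivity theorem \cite[Theorem 2.19]{GrPe11}, an operator $T$ on a separable Fr\'echet space is hypercyclic if and only if, for any non-empty open sets $U_1$ and $U_2$, some power of $T$ maps a point of $U_1$ into $U_2$.

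\subsection*{Conjugacies}

We remove the weights in the standard way, see \cite[Section 4.1]{GrPe11}. In the bilateral case, fix $q\in\Z$ and non-zero scalars $c_j$ with $c_{j-1}=w_{q+j}c_j$. The vectors $f_j=c_je_{q+j}$ satisfy $B_wf_j=f_{j-1}$. If coordinates are taken with respect to $(f_j)_j$, then $B_w$ becomes $B$, and the two consequences of the basis assumption persist. As $q$ and $c_0$ are at our disposal, we can also arrange that a given vector $y\neq 0$ has $y_0=2$. In the unilateral case one takes $q=0$.

For the unweighted shift, a finite sequence $u$ that vanishes beyond the index $k$ equals $\big(\sum_{j\leq k}u_jB^{k-j}\big)e_k$. Hence, for any non-empty open sets $U_1,U_2\subset X$, there are $k\geq 0$ and polynomials $R$ and $S$ in $B$ such that
\begin{equation}\label{eq-poly}
Re_k\in U_1\quad\text{and}\quad Se_k\in U_2.
\end{equation}

\section{The zero-one law for unilateral weighted shifts}\label{s-uni}

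The following is \cite[Theorem 2.1]{BCGM}. It contains the unilateral zero-one law, because an orbit with a non-zero limit point cannot tend to $0$ coordinatewise.

\begin{theorem}\label{t-uni}
Suppose that the unit sequences form a basis of a Fr\'echet sequence space $X$ over $\N_0$. If some orbit of a weighted backward shift $B_w$ on $X$ does not tend to $0$ coordinatewise, then $B_w$ is hypercyclic.
\end{theorem}

\begin{proof}
We may take $B_w=B$. The hypothesis gives, after scaling, a vector $x\in X$ with $|x_n|>1$ for all $n$ in an infinite set $A$. By \eqref{eq-null}, $e_n\to 0$ along $A$. Given non-empty open sets $U_1$ and $U_2$, choose $k,R,S$ as in \eqref{eq-poly}. For large $n\in A$, the vector $Re_k+Se_n$ lies in $U_1$, and $B^{n-k}$ maps it to $Se_k\in U_2$. Birkhoff's theorem applies.
\end{proof}

\section{The zero-one law for bilateral weighted shifts}\label{s-bil}

Over $\Z$, the operator $B^{n-k}$ no longer annihilates $e_k$ but sends it to $e_{2k-n}$. We therefore need this vector to be small too, and it will be if the orbit pays a visit at time $2k$. The statement below is that of \cite[Theorem 3.2]{BCGM}.

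\begin{theorem}\label{t-bil}
Suppose that the unit sequences form a basis of a Fr\'echet sequence space $X$ over $\Z$. For a weighted backward shift $B_w$ on $X$, these conditions are equivalent:
\begin{enumerate}
\item[\rm (i)] $B_w$ is hypercyclic;
\item[\rm (ii)] some orbit of $B_w$ has a non-zero limit point;
\item[\rm (iii)] there is a vector $y\neq 0$ each neighbourhood of which is visited infinitely often by some orbit of $B_w$, where the orbit may depend on the neighbourhood.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii). Assume (iii), with $B_w=B$ and $y_0=2$. Given non-empty open sets $U_1$ and $U_2$, choose $k,R,S$ as in \eqref{eq-poly}, and then an absolutely convex neighbourhood $W$ of $0$ such that $Re_k+S(W)\subset U_1$ and $Se_k+R(W)\subset U_2$. For $n\geq k$ we have
\begin{equation}\label{eq-id}
B^{n-k}(Re_k+Se_n)=Re_{2k-n}+Se_k.
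\end{equation}
By Birkhoff's theorem it thus suffices to find $n\geq k$ with $e_n\in W$ and $e_{2k-n}\in W$.

By the Banach-Steinhaus theorem,
\[
V=\big\{z\in X : |z_0|>1 \text{ and } (z_j-y_j)e_j\in\tfrac12W \text{ for all } j\in\Z\big\}
\]
is a neighbourhood of $y$. Take an orbit that visits $V$ infinitely often, and let $x$ be the point of this orbit that comes $2k$ steps before one of the visits. Then $B^{2k}x\in V$, and $B^nx\in V$ for infinitely many $n$. For these $n$, the definition of $V$ gives
\[
|x_{2k}|>1,\qquad |x_n|>1,\qquad (x_{2k}-y_{2k-n})e_{2k-n}\in\tfrac12W,
\]
since the $j$-th coordinate of $B^nx$ is $x_{n+j}$. If $n$ is also large, then $x_ne_n$ and $y_{2k-n}e_{2k-n}$ lie in $\frac12W$ by \eqref{eq-null}. Hence $x_ne_n$ and $x_{2k}e_{2k-n}$ lie in $W$, and so do $e_n$ and $e_{2k-n}$.
\end{proof}

In particular, as noted in \cite{BCGM}, one non-zero periodic or recurrent vector makes the shift hypercyclic.

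\begin{remark}
(a) Local convexity served only to halve $W$. If one takes $W$ balanced and replaces $\frac12W$ by a neighbourhood $W'$ of $0$ with $W'+W'\subset W$, the proof works in F-spaces, where the two quoted theorems remain valid. It applies, for instance, to $\ell^p(\Z)$ with $0<p<1$.

(b) Restarting the orbit also shortens the proof that weakly sequentially hypercyclic bilateral shifts are hypercyclic, a result of B\`es, Chan and Sanders \cite{BCS05} that is extended to the present setting in \cite{BCGM}. Suppose that every vector of $X$ is the weak limit of a subsequence of $(B^nx)_n$. Considering multiples of $e_0$, we see that $(x_m)_{m\geq 0}$ is unbounded, and that there is an infinite set $A$ on which $(B^nx)_n$ is bounded and $|x_n|>1$. Let $k$ and $W$ be as in the proof above. By equicontinuity there is $\rho>0$ such that $x_{n+j}e_j\in\rho W$ for all $n\in A$ and $j\in\Z$. Now restart the orbit so that $|x_{2k}|>\rho$, and translate $A$ accordingly. Then $e_{2k-n}\in W$ for all $n\in A$, while $e_n\in W$ for large $n\in A$ by \eqref{eq-null}. Again \eqref{eq-id} shows that $B$ is hypercyclic.
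\end{remark}

\end{document}
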